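# Finite-order homotopy invariants and the lower central series beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podkorytov proved that, in the stable range, the order of a homotopy invariant equals its degree with respect to the Curtis filtration. We characterize finite-order invariants and $r$-similarity of maps $X\to Y$ algebraically, for every finite connected $X$ and every connected $Y$. We then settle his conjectures on the lower central series, on strong similarity, and on compositions. All three hold for maps out of suspensions, and in particular for all homotopy groups of all spaces. For arbitrary domains, all three hold for $r\le2$ and fail for every $r\ge3$.

## 1. Introduction

In the statements, spaces are connected based CW complexes, $X$ is finite, and maps and homotopies are based.

An *ensemble* is a finite formal sum $A=\sum n_i\langle a_i\rangle$ of maps $X\to Y$, with $n_i\in\mathbb Z$. Its *mass* is $\sum n_i$. Write $A=_rA'$ if $A$ and $A'$ have the same restriction to every set of at most $r$ points. The following notions are due to Podkorytov [P1, P5, P7].

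* A function $f$ from $[X,Y]$ to an abelian group has *order at most $r$* if $\sum n_i\langle a_i\rangle=_r0$ implies $\sum n_if[a_i]=0$.
* A map $a$ is *$r$-similar* to $b$, written $a\sim_rb$, if $A=_r\langle b\rangle$ for some ensemble $A$ of maps homotopic to $a$.
* It is *strongly $r$-similar* to $b$, written $a\approx_rb$, if for every simplex $\Delta$ there is an ensemble $S=_r\langle b\circ\mathrm{pr}\rangle$ of maps $X\times\Delta\to Y$ with two properties. First, all slices of these maps are based and homotopic to $a$. Second, for disjoint faces $F_i\subset\Delta$, the restriction of $S$ to $\bigsqcup X\times F_i$ is $\bigotimes S|_{X\times F_i}$.

Both relations depend only on homotopy classes and are preserved by composition on either side. Moreover $\sim_r$ is an equivalence relation, and $\approx_r$ implies $\sim_r$ [P5, P7].

Let $G$ be a free simplicial group with $|BG|\simeq Y$, for example Kan's loop group. Let $\gamma_sG$ be its lower central series. Write $a\equiv_rb$ if $a$ and $b$ become homotopic in $|B(G/\gamma_{r+1}G)|$. This does not depend on the choice of $G$. In particular, $a\equiv_r*$ means that $a$ lifts to $|B\gamma_{r+1}G|$. When $X$ is a suspension, the classes that lift to $|B\gamma_sG|$ form the *Curtis filtration* $\mathcal C_s$ of the group $[X,Y]$.

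### Previous results

Invariants of a given order have been characterized in the stable range [P1], for $Y=S^1$ [P2], in order one [P4], and for $X=S^1$ [P6]. Finite-order invariants are also known to separate maps into nilpotent spaces with finitely generated homotopy groups [P3].

For $X=S^1$, the relations $\sim_r$ and $\equiv_r$ coincide [P6]. The relations $\sim_r$ and $\approx_r$ coincide for $X=S^1$ and for $r=1$, and $(r+1)$-fold Whitehead products are strongly $r$-similar to zero [P7]. Finally, there is the following result.

**Composition theorem** [P8, Theorem 1.1]. *Let $X,Y$ be finite and $p,q\ge1$. If $a\sim_{p-1}a'\colon X\to Y$ and $b\colon Y\to Z$ is strongly $(q-1)$-similar to the constant map, then $ba\sim_{pq-1}ba'$.*

Podkorytov made three conjectures. The first is the unstable counterpart of [P1].

1. [P5] A map is $r$-similar to the constant map if and only if it lifts to $|B\gamma_{r+1}G|$.
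2. [P7] The relations $\sim_r$ and $\approx_r$ always coincide.
3. [P8] The word "strongly" can be deleted from the composition theorem.

### New results

Choose a finitely generated free simplicial group $H$ with $|BH|\simeq X$, with generators in degrees $n_1,\dots,n_l$. Evaluation on the generators gives an embedding
$$\mathcal H=\operatorname{Hom}(H,G)\subset W=G_{n_1}\times\dots\times G_{n_l},$$
and $\mathcal H$ maps onto $[X,Y]$. Let $I$ be the augmentation ideal of $\mathbb Z[W]$.

**Theorem A.** *For all $X$, $Y$ and $r\ge0$:*

1. *An invariant $f$ has order at most $r$ if and only if its linear extension to $\mathbb Z[\mathcal H]$ vanishes on $\mathbb Z[\mathcal H]\cap I^{r+1}$.*
2. *We have $a\sim_rb$ if and only if some representative of $b$ in $\mathcal H$ is congruent modulo $I^{r+1}$ to an integral combination of representatives of $a$.*

Thus the order of an invariant is its polynomial degree as a function of the images of the generators of $H$. There is no hypothesis on dimension, higher connectivity or fundamental groups.

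**Theorem B.** *For all $X$, $Y$ and $r$,*
$$a\equiv_rb\ \Longrightarrow\ a\approx_rb\ \Longrightarrow\ a\sim_rb .$$
*The three relations coincide if $r\le2$, or if $X$ is the suspension of a finite complex (possibly disconnected).*

*For such a suspension, order equals degree with respect to the Curtis filtration. That is, $f$ has order at most $r$ if and only if it annihilates all products*
$$(w_1-1)\cdots(w_t-1),\qquad w_i\in\mathcal C_{s_i},\quad s_1+\dots+s_t>r,$$
*in the group ring of $[X,Y]$.*

For example, for every $Y$ and $n\ge2$, the projection $\pi_nY\to\pi_nY/\mathcal C_{r+1}$ is the universal additive invariant of order at most $r$.

**Theorem C.** *Let $r\ge3$.*

1. *There are a finite simply connected $Y$ and a map $S^{2r-1}\times S^{2r-1}\to Y$ that is $(2r-3)$-similar, hence $r$-similar, to the constant map, but does not lift to $|B\gamma_{r+1}G|$.*
2. *There are finite simply connected $Q,Z$ and maps $a\colon S^N\to Q$ and $b\colon Q\to Z$ with $a\sim_1*$, $b\sim_r*$ and $ba\not\sim_{2r+1}*$. The map $b$ is not strongly $r$-similar to the constant map.*

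Taking $q=r+1$ in Conjecture 3, each of the three conjectures therefore holds for all spaces exactly when $r\le2$. We do not decide whether $\approx_r$ always equals $\equiv_r$.

The main step is Theorem 5. Its scheme comes from [P1, §15]: alternate subdivision with a linearization defined by summing over sparse sets of simplices. In [P1] the target is a group, and the error term is highly connected only because of the stability hypothesis. We work in $BG$, where the error term is contractible (Lemma 3), and we make the corrections by gauge transformations.

## 2. Preliminaries

Fix $r\ge1$; the case $r=0$ is trivial.

### Simplicial groups

We use Kan's theory [K1, K2, C]. For free $H$ and any simplicial group $\Lambda$, the set $[|BH|,|B\Lambda|]$ is the set of homotopy classes of homomorphisms $H\to\Lambda$. Such homotopies lift along surjective homomorphisms. Attaching an $n$-cell corresponds to adjoining a generator of degree $n-1$ whose Moore boundary represents the attaching map.

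Our models for $EG$ and $BG$ are the diagonal nerves, with $(EG)_n=G_n^{n+1}$ and $(BG)_n=G_n^n$. The simplicial group $EG$ is contractible. The map
$$p(g_0,\dots,g_n)=(g_0g_1^{-1},\dots,g_{n-1}g_n^{-1})$$
identifies $BG$ with $EG/G$. Thus $BG$ is a Kan complex with one vertex, and it is naturally equivalent to $\overline WG$ [T]. The group $EG$ acts on $BG$ by
$$(g\cdot y)_i=g_{i-1}\,y_i\,g_i^{-1}.\tag{1}$$
For $y\in(BG)_n$, let $\tilde y\in(EG)_n$ be its lift with last entry $1$.

In §§2–5, a *complex* is a finite simplicial complex with ordered vertices, regarded as a simplicial set. Write $BG^K$ for the set of simplicial maps $u\colon K\to BG$, and $u_y$ for the value of $u$ on a simplex $y$. The group $EG^K$ of *gauge transformations* acts on $BG^K$.

**Lemma 1.** *Maps $u,u'\in BG^K$ are homotopic relative to a subcomplex $C$ if and only if $u'=g\cdot u$ for some $g\in EG^K$ with $g|_C=1$.*

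*Proof.* Any such $g$ is homotopic to $1$ relative to $C$, because $EG$ is contractible.

Conversely, consider $EG\times BG\to BG\times BG$, $(g,y)\mapsto(g\cdot y,y)$. Its pullback along the surjection $p\times p$ is a product with fibre $G$, so it is a Kan fibration. Lift the homotopy from $(u,u)$ to $(u',u)$ relative to $C$, starting at $(1,u)$. ∎

### The polynomial filtration

We use the Magnus–Witt theory [Pa]. For a free group $F$, the graded ring $\bigoplus I^s/I^{s+1}$ of $\mathbb Z[F]$ is the tensor algebra on $F_{\rm ab}$. For a finite product $W$ of free groups, it is the tensor product of these algebras. It is also the enveloping ring of $\mathfrak l_W=\bigoplus\gamma_sW/\gamma_{s+1}W$, and $W\cap(1+I^s)=\gamma_sW$.

For a subset $S\subset W$, put
$$\Phi^s=\Phi^s\mathbb Z[S]=\mathbb Z[S]\cap I^s .$$
This applies to $\mathcal H$. It also applies to $BG^K$ and $EG^K$, by evaluation on the simplices of $K$.

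An *operator* is a linear map $\mathbb Z[S]\to\mathbb Z[S']$, which we specify on elements of $S$. It is *filtered* if it preserves $\Phi^s$ for all $s\le r+1$. Constant operators are filtered, since they kill $\Phi^1$.

A *word map* between products of groups $G_n$ is a map each of whose coordinates is a fixed group word in iterated faces and degeneracies of the input coordinates. Examples are the action (1), the lift $y\mapsto\tilde y$, and the structure maps of $BG$ and $EG$.

**Lemma 2.**

1. *Word maps preserve every $\Phi^s$.*
2. *If $P_1,\dots,P_t$ are filtered operators on $\mathbb Z[S]$, so is $u\mapsto P_1(u)\otimes\dots\otimes P_t(u)$.*
3. *If operators $P_1,\dots,P_t$ kill $\Phi^2$, then $u\mapsto P_1(u)\otimes\dots\otimes P_t(u)$ kills $\Phi^{t+1}$.*
4. *If $U\in\mathbb Z[W_1\times\dots\times W_l]$ projects to zero on every subproduct of at most $r$ factors, then $U\in I^{r+1}$.*

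*Proof.* First we claim that
$$\Phi^s\mathbb Z[S\times S']=\sum_{i+j=s}\Phi^i\mathbb Z[S]\otimes\Phi^j\mathbb Z[S'].\tag{2}$$
This is clear for the ambient groups. In general $\Phi^i/\Phi^{i+1}$ embeds in $I^i/I^{i+1}$, so it is free abelian and the filtrations split in any finite range. A tensor product of injections of free abelian groups is injective. Hence the graded group of the right-hand filtration embeds in that of the ambient group ring. This gives (2).

Homomorphisms (including diagonals), inversion and multiplication preserve the powers of $I$. Together with (2), this proves 1 and 2. For 3, apply (2) to the $t$-fold diagonal, and note that $i_1+\dots+i_t=t+1$ forces some $i_j\ge2$.

Part 4 is [P1, (6.1)]. Expand $\bigotimes(\mathbb Z\oplus I(W_j))$. The hypothesis kills every component with at most $r$ factors $I(W_j)$. ∎

Call an element of a simplicial abelian group *spherical* if all its faces vanish.

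**Lemma 3.** *The simplicial abelian groups $\Phi^s\mathbb Z[BG]$ are contractible for $s\ge2$. Consequently:*

1. *There is a simplicial linear retraction $\rho\colon\mathbb Z[BG]\to\Phi^2\mathbb Z[BG]$.*
2. *For $n\ge1$ there is a homomorphism $\sigma_n$, from the spherical elements of $\Phi^2\mathbb Z[BG]_n$ to those of $\Phi^2\mathbb Z[EG]_n$, with $p\sigma_n=\mathrm{id}$.*

*Both maps can be chosen to preserve $\Phi^s$ for $s\le r+1$.*

*Proof.* First let $F$ be a discrete free group and $V=F_{\rm ab}$. The graded group of $\mathbb Z[BF]$ is the bar construction of the tensor algebra on $V$. Its homology is $\mathbb Z$ in weight $0$ and $V$ in weight $1$. So $\Phi^s/\Phi^{s+1}$ is acyclic for $s\ge2$.

The projection $\mathbb Z[BF]\to\mathbb Z[BF]/\Phi^2=\mathbb Z\oplus BV$ is a quasi-isomorphism, since $H_1F=V$ and $H_iF=0$ for $i\ge2$. Thus $\Phi^2$ is acyclic, and by induction so is $\Phi^s$ for every $s\ge2$. Apply this to each $F=G_n$ and pass to the diagonal. This proves the first assertion.

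The map $\mathbb Z[BG]\to\mathbb Z[BG]/\Phi^2$ is now a surjective weak equivalence with degreewise free target. It therefore splits, which gives $\rho$. Any retraction onto $\Phi^2$ is filtered.

The map $p\colon\Phi^s\mathbb Z[EG]\to\Phi^s\mathbb Z[BG]$ is onto, because $y\mapsto\tilde y$ is a word map. For $s\ge2$, a spherical element of the target bounds a Moore chain. Lift that chain to a Moore chain and take its boundary. This gives a spherical lift in $\Phi^s$. Finally, the filtration on the spherical elements has free quotients. Choose a basis adapted to it up to level $r+1$, and lift each basis element. ∎

## 3. From polynomial relations to pointwise relations

Call subcomplexes $L_1,\dots,L_t$ of $L$ *separated* if no simplex of $L$ meets two of them.

**Lemma 4.** *Let $L$ be a complex and $b\in BG^L$. There is a filtered operator $M\colon\mathbb Z[BG^L]\to\mathbb Z[BG^L]$ with the following properties.*

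* **(M1)** *$M(u)$ is a combination of maps $g\cdot u$, of mass $1$. If $u=b$ on all simplices meeting a subcomplex $L'$, these $g$ are trivial on $L'$. In particular $M(b)=\langle b\rangle$.*
* **(M2)** *For a subcomplex $L'$, the restriction $M(u)|_{L'}$ depends only on the values of $u$ on simplices meeting $L'$.*
* **(M3)** *For separated $L_i$, we have $M(u)|_{\bigsqcup L_i}=\bigotimes M(u)|_{L_i}$.*
* **(M4)** *For each simplex $y$, the operator $u\mapsto M(u)|_y$ kills $\Phi^2$.*

*Proof.* **Step 1: extending gauge transformations.** A map $\partial\Delta^n\to EG$ has a filler $(g_0,\dots,g_n)$ given by a word map. Indeed, for $n\geq1$ the boundary prescribes all faces of $g_i$ except the $i$th, and Moore's formula fills this horn in $G$. For $n=0$ take the filler $1$.

For an $n$-simplex $z$ of $L$, define $\operatorname{ext}_z\colon(EG)_n\to EG^L$ as follows. Use the given element on $z$ and its faces, and fill all other simplices in order of dimension. This is a word map. By induction, $\operatorname{ext}_z(g)_y$ depends only on $g|_{y\cap z}$, and it equals $1$ if $y\cap z=\varnothing$.

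**Step 2: local corrections.** Put $\delta_y(u)=\rho(\langle b_y\rangle-\langle u_y\rangle)$. These elements are compatible with faces. We construct filtered operators
$$\Gamma_z\colon\mathbb Z[BG^L]\to\Phi^2\mathbb Z[EG^L]$$
such that:

* (i) $\Gamma_z(u)$ depends only on $u_z$, and it vanishes if $u_z=b_z$;
* (ii) every gauge transformation occurring in $\Gamma_z(u)$ is trivial on simplices disjoint from $z$;
* (iii) $\Gamma_z(u)|_y=0$ unless $z\subseteq y$;
* (iv) $\sum_{z\subseteq y}\Gamma_z(u)|_y\cdot u_y=\delta_y(u)$ for every simplex $y$.

For vertices take $\Gamma_z=0$. Let $\dim y=n\ge1$, and suppose the operators are constructed in lower dimensions. Put
$$w_y(u)=\delta_y(u)-\sum_{z\subsetneq y}\Gamma_z(u)|_y\cdot u_y .$$
This lies in $\Phi^2\mathbb Z[BG]_n$. By (iii) and (iv) for the faces of $y$, it is spherical. Using the product in the group ring of $(EG)_n$, define
$$\Gamma_y(u)=\operatorname{ext}_y\bigl(\sigma_n(w_y(u))\,\tilde u_y^{-1}\bigr).$$

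By Lemmas 2 and 3, this operator is filtered and takes values in $\Phi^2$. Properties (i) and (ii) are immediate. The element in parentheses is spherical, so Step 1 gives (iii). Finally,
$$\Gamma_y(u)|_y\cdot u_y=p\sigma_n(w_y(u))=w_y(u),$$
which is (iv).

**Step 3: assembling the corrections.** Call a set $\mathcal Z$ of simplices *sparse* if no two of its members are faces of a common simplex. Fix an order on the simplices of $L$, and put
$$M(u)=\sum_{\mathcal Z\ \mathrm{sparse}}\Bigl(\prod_{z\in\mathcal Z}\Gamma_z(u)\Bigr)\cdot u .$$
The products are taken in $\mathbb Z[EG^L]$, in the fixed order. The empty set contributes $\langle u\rangle$.

The operator $M$ is filtered by Lemma 2. Each $\Gamma_z(u)$ has mass zero, so (i) and (ii) give (M1). By (ii) and vanishing mass, $\Gamma_z(u)|_{L'}=0$ whenever $z$ misses $L'$. With (i), this gives (M2).

For (M3), only those $\mathcal Z$ contribute whose members all meet $\bigsqcup L_i$. By separation, these are exactly the disjoint unions of sparse sets $\mathcal Z_i$ of simplices meeting $L_i$, chosen independently. By (ii), the factors indexed by $\mathcal Z_i$ act only on the $i$th tensor factor. So the sum factors as claimed.

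A sparse set contains at most one face of a given simplex $y$. Hence (iii) and (iv) give
$$M(u)|_y=(1-\rho)\langle u_y\rangle+\rho\langle b_y\rangle .$$
This operator kills $\Phi^2$, proving (M4). ∎

**Theorem 5.** *Let $K$ be a complex, and let $u_0,\dots,u_m\in BG^K$ send a subcomplex $C$ to the base point. There are ensembles $A_0,\dots,A_m$ of maps $|K|\to|BG|$, each of mass $1$, such that:*

1. *every map in $A_i$ is homotopic to $|u_i|$ relative to $|C|$, and $A_0=\langle|u_0|\rangle$;*
2. *the restriction of $A_i$ to a union of pairwise disjoint subcomplexes of $K$ is the tensor product of its restrictions to them;*
3. *if $\sum n_i\langle u_i\rangle\in\Phi^{r+1}$, then $\sum n_iA_i=_r0$.*

*Proof.* **Subdivision.** For a fine subdivision $L$ of $K$, send each vertex $v$ of $L$ to a vertex $e(v)$ of $K$ whose barycentric coordinate at $v$ is maximal. That coordinate is at least $1/(\dim K+1)$, so it stays positive nearby. Thus, if $L$ is fine enough:

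(∗) *$e$ sends all vertices within four edges of $v$ into the smallest simplex of $K$ containing $v$.*

In particular $e$ is simplicial. Order the vertices of $L$ so that $e$ is weakly increasing. If $K'\subset K$ is a subcomplex, then $e$ maps every simplex meeting $|K'|$ into $K'$. The map $|e|$ is linearly homotopic to the identity, through maps preserving each $|K'|$.

**Iteration.** Starting from $K_0=K$, choose such subdivisions $e_j\colon K_{j+1}\to K_j$ for $0\le j<r$. Put $b_0=u_0$ and $b_{j+1}=b_je_j$. Let $M_{j+1}$ be the operator of Lemma 4 for $(K_{j+1},b_{j+1})$. Define
$$A_i^0=\langle u_i\rangle,\qquad A_i^{j+1}=M_{j+1}(e_j^*A_i^j).$$

By (M1), (∗) and Lemma 1, each $A_i^j$ has mass $1$ and consists of maps homotopic to $|u_i|$ relative to $|C|$. Also $A_0^j=\langle b_j\rangle$.

Disjoint subcomplexes of $K_j$ become separated in $K_{j+1}$. By (M2) and (∗), the restriction of $M_{j+1}(ue_j)$ to each of them depends only on the restriction of $u$ to it. So (M3) shows that property 2 persists at each step.

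**Vanishing.** Put $U_j=\sum n_iA_i^j$, and suppose $U_0\in\Phi^{r+1}$. All the operators are filtered, so every $U_j$ lies in $\Phi^{r+1}$. We claim that $U_j$ vanishes on every union of at most $j$ closed simplices of $K_j$. For $j=0$ this says that the mass is zero.

Assume the claim for some $j<r$. Take simplices $y_1,\dots,y_t$ of $K_{j+1}$, with $t\le j+1$.

If they are separated, then (M3), (M4) and Lemma 2(3) show that $u\mapsto M_{j+1}(u)|_{\bigcup y_i}$ kills $\Phi^{t+1}$. Since $t\le r$, it kills $e_j^*U_j$.

Otherwise some simplex meets two of them, say $y_1$ and $y_2$. Every vertex of a simplex meeting $y_1\cup y_2$ is then within four edges of a fixed vertex of $y_1$. By (∗), the simplices meeting $\bigcup y_i$ map into a union of at most $t-1\le j$ simplices of $K_j$. By (M2), the restriction of $U_{j+1}$ to $\bigcup y_i$ is a linear function of the restriction of $U_j$ to that union. So it is zero.

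This proves the claim, and hence $U_r=_r0$.

**Normalization.** It remains to replace $|b_r|$ by $|u_0|$. Let $h_t$ be a homotopy between them relative to $|C|$. Let $Y'\subset|BG|$ be a finite subcomplex containing all the images involved. By [P5, Corollary 4.2], there is a homotopy $\Theta_t\colon|K|\times Y'\to Y'$ with
$$\Theta_0(x,y)=y,\qquad\Theta_t(x,h_0(x))=h_t(x).$$
(This is homotopy extension from the graph of $h_0$.) Replace every map $d$ in $A_i^r$ by $x\mapsto\Theta_1(x,d(x))$. This operation preserves homotopy classes relative to $|C|$. Being pointwise, it also preserves properties 2 and 3. ∎

## 4. Proof of Theorem A

All the notions involved are homotopy invariant. So assume $Y=|BG|$ and $X=|K|$, where $K$ is a complex with a base vertex. Represent the equivalence $X\simeq|BH|$ by a simplicial map $\iota\colon K\to BH$. Then
$$\mathcal H\to BG^K,\qquad\varphi\mapsto B\varphi\circ\iota\tag{3}$$
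is a word map that preserves the represented homotopy class.

**Lemma 6.** *If $\sum_{i=1}^m n_i\langle a_i\rangle=_r0$, then the $a_i$ have representatives $\varphi_i\in\mathcal H$ with $\sum n_i\langle\varphi_i\rangle\in\Phi^{r+1}$.*

*Proof.* Consider $a=(a_i)\colon X\to|B(G^m)|$. For $x\in X$, let $c(x)=(c_1(x),\dots,c_m(x))$ be the nondegenerate simplex of $B(G^m)=(BG)^m$ whose interior contains $a(x)$.

Geometric realization preserves equalizers. Hence $a_i(x)=a_j(x)$ implies $c_i(x)=c_j(x)$. For a finite set $T\subset X$, the element
$$U_T=\sum_i n_i\bigl\langle(c_i(x))_{x\in T}\bigr\rangle$$
therefore projects to zero on any $r$ or fewer factors. By Lemma 2(4), $U_T\in\Phi^{r+1}$.

Let $\Lambda\subset G^m$ be the simplicial subgroup generated by the entries of all the $c(x)$. The map $a$ lands in $|B\Lambda|$, so it is represented by a homomorphism $(\varphi_i)\colon H\to\Lambda$. The generators of $H$ go to words involving the entries of only finitely many $c(x)$, say those with $x\in T$. Thus a single word map sends $(c_i(x))_{x\in T}$ to $\varphi_i$ for every $i$. Apply this word map to $U_T$. ∎

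Lemma 6 gives "if" in part 1 and "only if" in part 2.

Conversely, suppose $\sum n_i\langle\varphi_i\rangle\in\Phi^{r+1}$. Apply (3), and then Theorem 5 with $C$ the base vertex. We obtain $\sum n_iA_i=_r0$, where $A_i$ has mass $1$ and lies in the class of $\varphi_i$. This gives "only if" in part 1. Taking $u_0$ to be the representative of $b$ gives "if" in part 2. ∎

*Remark.* Part 1 also holds for invariants of free homotopy classes, which is the setting of [P1]. Indeed $|B\Lambda|$ is connected, so Lemma 6 applies to unbased maps.

## 5. Proof of Theorem B

### The general implication

Suppose $a\equiv_rb$. By lifting a homotopy, we can choose representatives $\varphi,\psi\in\mathcal H$ of $a,b$ that agree modulo $\gamma_{r+1}G$. Then $\langle\varphi\rangle-\langle\psi\rangle\in\Phi^{r+1}$.

For a simplex $\Delta$, apply Theorem 5 to $K\times\Delta$, with $C=*\times\Delta$ and
$$u_0=B\psi\circ\iota\circ\mathrm{pr},\qquad u_1=B\varphi\circ\iota\circ\mathrm{pr}.$$
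The ensemble $A_1$ satisfies the definition of $a\approx_rb$.

### Suspensions

Let $R$ be a subgroup of a finite product $W$ of free groups. Put $R_s=R\cap\gamma_sW$ and $\mathfrak l_R=\bigoplus R_s/R_{s+1}\subset\mathfrak l_W$. We use [P1, (5.1) and its proof]:

(†) *$\Phi^s\mathbb Z[R]$ is spanned by the products $(v_1-1)\cdots(v_t-1)$ with $v_i\in R_{s_i}$ and $\sum s_i\ge s$. The associated graded ring is the enveloping ring $\mathcal U(\mathfrak l_R)\subset\mathcal U(\mathfrak l_W)$.*

**Lemma 7.** *If $c\in W$ lies in $\mathbb Z[R]+I^{r+1}$, then $c\in R\,\gamma_{r+1}W$.*

*Proof.* The Poincaré–Birkhoff–Witt theorem gives $\mathcal U(\mathfrak l_R)\cap\mathfrak l_W=\mathfrak l_R$. Indeed, this holds rationally, and $\mathcal U(\mathfrak l_R)/\mathfrak l_R$ is torsion-free.

Suppose $c\in\gamma_sW$ with $s\le r$. By (†), the class of $c-1$ in $I^s/I^{s+1}$ lies in this intersection. Hence $v^{-1}c\in\gamma_{s+1}W$ for some $v\in R_s$. The element $v^{-1}c$ again satisfies the hypothesis, so we can induct on $s$. ∎

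Now let $X=\Sigma|K'|$, and take for $H$ Milnor's free group on $K'$. Then $\mathcal H$ is the group of based simplicial maps $K'\to G$, and it is a subgroup of $W$. The surjection $\mathcal H\to[X,Y]$ is a homomorphism, and it maps $\mathcal H\cap\gamma_sW$ onto $\mathcal C_s$. Theorem A(1), together with (†) for $R=\mathcal H$, proves that order equals degree.

If $a\sim_rb$, apply Theorem A(2), and then Lemma 7 with $R=\ker(\mathcal H\to[X,Y])$. We get $[a]^{-1}[b]\in\mathcal C_{r+1}$, so $a\equiv_rb$.

### Arbitrary domains, $r\le2$

Let $a\sim_rb$. Let $\mathcal G\subset EG^K$ be the group of gauge transformations that are trivial at the base vertex. Let $W$ now be the ambient group of $BG^K$. By Theorem A, (3) and Lemma 1, we may take $a,b\in BG^K$ with
$$\nu\cdot a\equiv b\pmod{I^{r+1}}$$
for some $\nu\in\mathbb Z[\mathcal G]$, necessarily of mass $1$.

Translate on the right by $a^{-1}$. By (1), the action becomes
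$$g\star x=\phi(g)\,x\,\psi(g)^{-1}$$
for two homomorphisms $\phi,\psi\colon\mathcal G\to W$. The congruence becomes $\nu\star1\equiv c$, where $c=ba^{-1}$. It suffices to find $g\in\mathcal G$ with $g\star1\equiv c$ modulo $\gamma_{r+1}W$. Note that $I(\mathcal G)\star I^s\subset I^{s+1}$.

Choose $g_0\in\mathcal G$ congruent to $\nu$ modulo $I(\mathcal G)^2$. After acting by $g_0^{-1}$, we may assume $\nu-1\in I(\mathcal G)^2$. Then $c\in\gamma_2W$, which settles $r=1$.

For $r=2$, put $V=\mathcal G_{\rm ab}$ and $D=\phi-\psi\colon V\to W_{\rm ab}$. Represent $\nu-1$ modulo $I(\mathcal G)^3$ by a tensor $\tau\in V\otimes V$. Project the congruence to $\mathbb Z[W_{\rm ab}]$. Since $c\in\gamma_2W$, we find that $\tau$ is killed by
$$V\otimes V\to\operatorname{Sym}^2W_{\rm ab},\qquad v\otimes v'\mapsto Dv\cdot Dv'.$$

The group $DV$ is free abelian, so $\operatorname{Sym}^2(DV)$ embeds in $\operatorname{Sym}^2W_{\rm ab}$. Hence $\tau$ is the sum of an element of $V\otimes\ker D$ and a combination of tensors $v\otimes v'-v'\otimes v$. The first part sends $1$ into $I^3$. The second part represents $g-1$ for some $g\in\gamma_2\mathcal G$. Thus $c\equiv g\star1$ modulo $I^3$, and hence modulo $\gamma_3W$. ∎

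## 6. Proof of Theorem C

Put $k=r-1\ge2$, $m=2k+1$ and $T=S^m\times S^m$. Let $\kappa\colon T\to S^{2m}$ collapse the wedge of the two factors. We write $\partial$ for the Moore boundary. All other faces of the generators introduced below are trivial.

The commutator induces bilinear Samelson products
$$\langle\ ,\ \rangle\colon\pi_i(\gamma_sG)\times\pi_j(\gamma_tG)\to\pi_{i+j}(\gamma_{s+t}G),\qquad i,j\ge1.$$
The *leading term* of a class in $\pi_*(\gamma_sG)$ is its image in $\pi_*(I^s/I^{s+1})$ under $g\mapsto g-1$. Here $I$ is the augmentation ideal of $\mathbb Z[G]$. Leading terms take Samelson products to graded commutators, since
$$[g,h]-1\equiv(g-1)(h-1)-(h-1)(g-1)$$
modulo higher filtration. The Hurewicz map to $\pi_*\mathbb Z[G]$ has the same property [S].

### 6.1. The target

Let $G'$ be free on cycles $x_1,\dots,x_k,y_1,\dots,y_k$ of degree $2$, and a generator $z$ of degree $3$ with $\partial z=y_1^2$. Let $\xi,\eta\in\pi_{2k}(\gamma_kG')$ be the left-normed Samelson products of the $x_i$ and of the $y_i$. By bilinearity, $2\eta=0$.

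Choose Moore cycles $\beta_1,\beta_2\in\gamma_kG'$ representing $2\xi$ and $\eta$. Form $G$ by adjoining generators $e_1,e_2$ of degree $2k+1$, with $\partial e_i=\beta_i$. Then $G$ models a finite simply connected complex $Y$, whose positive-dimensional cells have dimensions $3$, $4$ and $2k+2$.

### 6.2. A map that is $(2k-1)$-similar to the constant map

For $i=1,2$, let $S_i$ be free on a cycle $v_i$ of degree $2k$. Let $P_i\supset S_i$ be the contractible group obtained by adjoining $\bar v_i$ with $\partial\bar v_i=v_i$.

For groups $A$ and $A'$, the kernel $[A,A']$ of $A*A'\to A\times A'$ is free on the commutators $[g,h]$ with $g\in A\setminus1$ and $h\in A'\setminus1$. For simplicial groups it is therefore Milnor's construction on $A\wedge A'$. In particular $[P_1,S_2]$ is contractible.

Choose a Moore cycle $c\in[S_1,S_2]$ representing the Samelson product of $v_1$ and $v_2$. Let $H$ be $S_1*S_2$ with a generator $\omega$ adjoined, where $\partial\omega=c$. Then $H$ models $T$.

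Under $v_i\mapsto\beta_i$, the cycle $c$ goes to a representative of
$$\langle2\xi,\eta\rangle=\langle\xi,2\eta\rangle=0\quad\text{in }\pi_{4k}(\gamma_{2k}G).$$
So this image equals $\partial w$ for a Moore chain $w\in\gamma_{2k}G$. Define $\varphi\colon H\to G$ by the triple $(\beta_1,\beta_2,w)$ of images of $(v_1,v_2,\omega)$.

The triples $(\beta_1,1,1)$ and $(1,\beta_2,1)$ also define homomorphisms. They are null-homotopic, because they factor through $P_1$ and $P_2$. In the group ring of the product,
$$\begin{aligned}&\langle\beta_1,\beta_2,w\rangle-\langle\beta_1,1,1\rangle-\langle1,\beta_2,1\rangle+\langle1,1,1\rangle\\&\qquad=(\beta_1-1)\otimes(\beta_2-1)\otimes1+\beta_1\otimes\beta_2\otimes(w-1).\end{aligned}$$
This lies in $\Phi^{2k}$. By Theorem A, the map $\mu\colon T\to Y$ represented by $\varphi$ satisfies
$$\mu\sim_{2k-1}*.\tag{4}$$

### 6.3. Factoring $\mu$ through the top cell

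Choose a Moore chain $\bar c\in[P_1,S_2]$ with $\partial\bar c=c$. Map $P_1*P_2\to G$ by $\bar v_i\mapsto e_i$, and let $w_0\in\gamma_{k+1}G$ be the image of $\bar c$. Then
$$\alpha=ww_0^{-1}$$
is a Moore cycle in $\gamma_{k+1}G$. We also write $\alpha$ for its class in $\pi_{4k+1}G=\pi_{2m}Y$.

Let $F(\omega')$ be free on a cycle of degree $4k+1$. The homomorphism $\varphi$ factors as
$$H\to P_1*P_2*F(\omega')\to G,\qquad\omega\mapsto\omega'\bar c,\quad\omega'\mapsto\alpha .$$
Collapsing $P_1*P_2$ is a homotopy equivalence, and the resulting homomorphism $H\to F(\omega')$ models $\kappa$. Hence $\mu\simeq\alpha\circ\kappa$.

The top cell of $T$ is attached by a Whitehead product, whose suspension is null. By the Puppe sequence, $\kappa^*$ has trivial kernel for every target space. To prove part 1, it thus suffices to show that
$$\alpha\ne0\quad\text{in }\pi_{4k+1}(G/\gamma_{k+2}G).\tag{5}$$

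### 6.4. Detecting $\alpha$

We use a filtered Adams–Hilton model [AH]. Let $\mathcal A$ be the free graded ring on $x_i,y_i,z,e_1,e_2$, with the same degrees as in $G$. Let $\bar\xi,\bar\eta\in\mathcal A$ be the left-normed commutators of the $x_i$ and of the $y_i$. Define
$$dx_i=dy_i=0,\qquad dz=2y_1,\qquad de_1=2\bar\xi,\qquad de_2=\bar\eta .$$

There is a map of differential graded rings from $\mathcal A$ to the normalized chains of $\mathbb Z[G]$, with the shuffle product. It sends $x_i$ to $x_i-1$ and $y_i$ to $y_i-1$. For $g=z,e_1,e_2$, it sends $g$ to $g-1$ plus a correcting chain. This chain lies in the augmentation ideal of the subgroup generated in lower degrees. It exists because $dg$ represents the Hurewicz image of $\partial g$ in that subgroup.

Words of length $s$ map into $I^s$. On the $s$th graded quotient, the map is the Eilenberg–Zilber equivalence for $I^s/I^{s+1}=G_{\rm ab}^{\otimes s}$. Writing $\mathcal A^{\ge s}$ for the span of the words of length at least $s$, we obtain
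$$H_*(\mathcal A/\mathcal A^{\ge s})\cong\pi_*(\mathbb Z[G]/I^s).\tag{6}$$

**The leading term of $\alpha$.** Since $2k\ge k+2$, the chain $w$ does not contribute. The homomorphism $[P_1,S_2]\to I^{k+1}/I^{k+2}$ is the composite of
$$[P_1,S_2]\to(P_{1,\rm ab}/S_{1,\rm ab})\otimes S_{2,\rm ab},\qquad[g,h]\mapsto g\otimes h,$$
with the ring commutator. We may divide by $S_{1,\rm ab}$ because $\beta_1\in\gamma_2G$.

The image of $c$ in $S_{1,\rm ab}\otimes S_{2,\rm ab}$ represents $v_1\otimes v_2$. Since $P_{1,\rm ab}\otimes S_{2,\rm ab}$ is contractible, the image of $\bar c$ in the quotient represents $\pm\bar v_1\otimes v_2$. So the leading term of $\alpha$ is
$$\pm(e_1\bar\eta-\bar\eta e_1).\tag{7}$$
Under (6) with $s=k+2$, this also represents the class of $\alpha-1$.

**A cocycle.** Define an additive map $\ell\colon\mathcal A\to\mathbb Z/4$ by
$$\ell(x_1\cdots x_ke_2)=1,\qquad\ell(e_1y_1\cdots y_k)=2,$$
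and $\ell=0$ on all other words. Only two words have a differential involving either displayed word, namely $e_1e_2$ and $e_1zy_2\cdots y_k$. For these,
$$\ell\,d(e_1e_2)=\ell(2\bar\xi e_2-e_1\bar\eta)=2-2=0,\qquad\ell\,d(e_1zy_2\cdots y_k)=-4=0 .$$
Thus $\ell$ kills all boundaries, and it kills $\mathcal A^{\ge k+2}$. Its value on (7) is $2\ne0$.

So $\alpha$ has nonzero image under the based map $G/\gamma_{k+2}G\to\mathbb Z[G]/I^{k+2}$, $g\mapsto g-1$. This proves (5). Together with (4), it proves part 1.

### 6.5. Compositions and strong similarity

Put $q=r+1$ and $n=2q+1$. Let $Y'$ be a wedge of $q$ three-spheres. Let $\alpha'\in\pi_nY'$ be the left-normed Whitehead product of their inclusions. It lies in $\mathcal C_q$, so $*\sim_r\alpha'$. Put $Z=Y\vee Y'$.

Let $Q$ be $T\times S^n$ with its open top cell removed. Let $a\colon S^N\to Q$, with $N=2m+n-1$, be the attaching map of that cell. The Hurewicz image of $a$ is zero, which means $a\equiv_1*$. Hence $a\sim_1*$.

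The map $\kappa\times\mathrm{id}$ restricts to a map $\kappa'\colon Q\to S^{2m}\vee S^n$. Define
$$b=(\alpha\vee\alpha')\circ\kappa'\colon Q\to Z .$$
Wedging a witness for $*\sim_r\alpha'$ with $\alpha$ shows that $\alpha\vee*\sim_r\alpha\vee\alpha'$. Using (4) and transitivity, we get
$$*\ \sim_r\ \mu\circ\mathrm{pr}_T\ \simeq\ (\alpha\vee*)\circ\kappa'\ \sim_r\ b .$$

On the other hand, $\kappa'a$ is the attaching map of the top cell of $S^{2m}\times S^n$. So $ba$ is, up to sign, the Whitehead product of $\alpha$ and $\alpha'$.

The model (6) for $Z$ is obtained by adjoining cycles $t_1,\dots,t_q$ of degree $2$ to $\mathcal A$. Let $\zeta$ be their left-normed commutator. By (7), the leading term of $ba$ is
$$\pm\bigl[\,e_1\bar\eta-\bar\eta e_1,\ \zeta\,\bigr],$$
which has word length $r+q=2r+1$.

Put $\ell'(v\,t_1\cdots t_q)=\ell(v)$ for words $v\in\mathcal A$, and $\ell'=0$ on all other words. The $t_i$ are cycles and occur in the differential of no generator, so $\ell'$ kills boundaries. It also kills words of length at least $2r+2$. Its value on the leading term of $ba$ is $2$. Therefore $ba\not\equiv_{2r+1}*$.

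The domain of $ba$ is a sphere, so Theorem B gives $ba\not\sim_{2r+1}*$. By the composition theorem with $p=2$, the map $b$ is not strongly $r$-similar to the constant map. ∎
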